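\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\indp}{\perp\!\!\!\perp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\law}{\mathrm{Law}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Interacting Jump Processes Preserve Global Markov Random Fields on Graphs of Polynomial Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

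\begin{abstract}
Consider pure jump processes placed at the vertices of a graph of bounded degree, with bounded jump rates that depend on the marks and histories of neighboring vertices. Ganguly and Ramanan showed that conditional independence across a finite separating set of width two passes from the initial data to the trajectories. We prove this for every separating set of polynomial growth. In particular, on $\Z^d$, in every dimension, the global Markov random field property of any order $\alpha\ge2$ is preserved on path space. The rates need not be positive, monotone, Markovian or translation invariant. We also construct a well-posed system with i.i.d.\ initial data and degree-dependent rate bounds whose trajectories have the semi-global property but not the global one. The proof of the main result rests on a hole-filling inequality for relative entropy.
\end{abstract}

\section{Introduction}

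In an interacting particle system (IPS) on a locally finite graph $G=(V,E)$, each vertex carries a jump process whose rates are determined by its neighborhood. We ask how much of this locality is inherited by the law of the trajectories. For $A\subseteq V$ and $\alpha\in\mathbb N$, let $S$ consist of the vertices outside $A$ within distance $\alpha$ of $A$, and let $B=V\setminus(A\cup S)$. A random field $Z$ is a \emph{global} Markov random field of order $\alpha$ (global $\alpha$-MRF) if
\begin{equation}\label{mrf}
Z_A\indp Z_B\mid Z_S
\end{equation}
for every $A$. It is a \emph{semi-global} $\alpha$-MRF if \eqref{mrf} holds whenever $S$ is finite, and a \emph{local} one if it holds whenever $A$ is finite. On $\Z^d$ with $d\ge2$, a finite set cannot separate two infinite sets, so only the global property applies to half-spaces. It does not follow from the local property, even for extremal Gibbs states \cite{Kes}.

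Ganguly and Ramanan \cite[Theorem 3.7]{GR} proved that, for $\alpha\ge2$, the trajectories of an IPS form a local or semi-global $\alpha$-MRF whenever the initial data do. They also showed that this fails for $\alpha=1$. On graphs of bounded degree, our main result (Theorem \ref{main}) replaces the finiteness of $S$ by polynomial growth. It thus gives the global property on $\Z^d$, for instance for the contact process, the voter model and Glauber dynamics started from a product measure. Example \ref{ex} shows that the general hypotheses of \cite[Proposition 4.3]{GR} do not imply the global property. We do not settle the case of a general bounded degree graph and a separating set of superpolynomial growth.

Apart from \cite{GR}, the closest results are due to Lacker, Ramanan and Wu. They proved the local property for diffusions \cite{LRW1}, a stronger form for homogeneous diffusions on trees \cite{LRW2}, and the global property in discrete time \cite{LRW3}. The local property for other Gaussian noises is treated in \cite{HRS}. We know of no earlier global result for general continuous-time IPS on $\Z^d$, $d\ge2$.

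Two obstacles arise when $S$ is infinite. The Girsanov transformation used in \cite{GR} to decouple $A$ from $B$ becomes singular. Moreover, conditional independence does not pass to limits, and conditioning on infinitely many observations can create phase transitions \cite{RvH}. We instead regard the two sides as parties who hold independent data $a$ and $b$ and converse in public through $X_S$. A finite conversation leaves $a$ and $b$ conditionally independent, as is well known in information theory \cite{Mau}. For the infinite conversation, we show that an observer of $X_S$ can produce a substitute for $b$ that has nearly the correct joint law with $a$. Given any substitute, the observer uses it to simulate a conversation that is cut off near the boundary of a large window, and then draws a new substitute. One of the two has at most about half the original error on a slightly smaller window. The resulting iteration is modeled on Widman's hole-filling method \cite{Wid}.

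Section \ref{nota} fixes notation, and Section \ref{model} contains the model, the main result and the counterexample. Section \ref{strong} derives the main result from an entropy inequality, which is proved in Section \ref{ent}. Two estimates on Poisson processes are deferred to Appendices \ref{appA} and \ref{appB}.

\section{Preliminaries and Notation}\label{nota}

\textbf{Graph Notation:} Distances always refer to the graph distance $d_G$. A set $S\subseteq V$ has \emph{polynomial growth} if there are $C_0,d\ge1$ such that
\begin{equation}\label{growth}
|\{u\in S:d_G(u,v)\le\rho\}|\le C_0\rho^d,\qquad v\in S,\ \rho\ge1.
\end{equation}

\step{Path Space Notation:} We write $X_U=(X_v)_{v\in U}$. The restrictions of $X$ to $[0,t]$ and $[0,t)$ are $X[t]$ and $X[t)$.

\step{Measure Notation:} Relative entropy is $H(q|p)=\int\varphi(dq/dp)\,dp$, where $\varphi(t)=t\log t-t+1$. The Hellinger metric is given by $h^2(q,p)=\int(\sqrt{dq}-\sqrt{dp})^2$. Both $H$ and $h^2$ are jointly convex, and $h^2\le H$. We use the chain rule, the data processing inequality, and the elementary bounds
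\begin{equation}\label{phi}
\varphi(t)\le C(1+\log^+t)(\sqrt t-1)^2\quad(t\ge0),\qquad \varphi(t)\le t\log t\le2\varphi(t)\quad(t\ge e^2).
\end{equation}

\step{Point Processes:} A \emph{configuration} is a finite subset of a space carrying a finite diffuse measure $de$. Densities of random configurations are taken with respect to $\nu=\sum_{m\ge0}(de)^{\otimes m}/m!$, which satisfies the Mecke identity
\begin{equation}\label{mecke}
\iint f(x,\zeta)\,\nu(dx)\nu(d\zeta)=\int\sum_{\zeta\subseteq x'}f(x'\setminus\zeta,\zeta)\,\nu(dx').
\end{equation}
A marked point process on a bounded time interval, with bounded predictable intensity $\lambda(e;x)$, has density $\prod_{e\in x}\lambda(e;x)\exp(-\int\lambda(e;x)\,de)$; see \cite[Section 7.3]{DV}.

\section{Model Description and Main Results}\label{model}

\subsection{Model Description and Assumptions}

The model is that of \cite{GR}. Particles take values in $\Z$ and have jumps in a finite set $\J\subset\Z\setminus\{0\}$. The initial data $\kappa=(\kappa_v)_{v\in V}$ are random marks in a Polish space, and a Borel map $\xi$ gives the initial states. Let $(N_v)_{v\in V}$ be independent unit Poisson processes on $\mathbb R_+^2\times\J$, independent of $\kappa$. The IPS solves
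\begin{equation}\label{sde}
X_v(t)=\xi(\kappa_v)+\int_{(0,t]\times\mathbb R_+\times\J}j\,\mathbf 1\{u\le r^v_j(s,\kappa,X)\}\,N_v(ds,du,dj),\qquad v\in V.
\end{equation}
Solutions are adapted to a complete filtration in which $\kappa$ is known at time zero and the $N_v$ are Poisson.

\begin{assumption}\label{ass}
Each rate $r^v_j(t,\kappa,x)$ is a nonnegative Borel function of $t$ and of the pairs $(\kappa_u,x_u[t))$ with $d_G(u,v)\le1$. For each $T<\infty$, the rates are bounded on $[0,T]$, uniformly in $v,j,\kappa,x$.
\end{assumption}

On graphs of bounded degree, this follows from \cite[Assumptions 3.1 and 3.4]{GR}. On such graphs it gives \eqref{sde} a pathwise unique solution, by the graphical construction recalled in Appendix \ref{appA}.

\subsection{Main Result and a Counterexample}

\begin{theorem}\label{main}
Let $G$ have bounded degree and let Assumption \ref{ass} hold. Let $A,S,B$ partition $V$, where $d_G(A,B)\ge3$ and $S$ has polynomial growth. If $\kappa_A\indp\kappa_B\mid\kappa_S$, then for every $t\in(0,\infty]$,
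\[(\kappa_A,X_A[t))\indp(\kappa_B,X_B[t))\mid(\kappa_S,X_S[t)).\]
\end{theorem}

The proof is given in Section \ref{red}. Taking $S$ finite recovers the bounded degree case of \cite[Theorem 3.7]{GR}. If $V$ itself has polynomial growth, then so does every $S$, and we obtain the following.

\begin{corollary}\label{cor}
Let $V$ have polynomial growth, let Assumption \ref{ass} hold and let $\alpha\ge2$. If $\kappa$ is a global $\alpha$-MRF, then so is $(\kappa,X[t))$ for every $t\in(0,\infty]$.
\end{corollary}

The semi-global property is obtained in \cite[Proposition 4.3]{GR} under the following hypotheses. The rates are local, predictable, c\`agl\`ad in time and bounded in terms of the degree. In addition, \eqref{sde} is strongly well-posed, and remains so when the rates at finitely many vertices are replaced by $1$. These hypotheses do not suffice for the global property. Our example combines a random parity check with time intervals that accumulate at zero, as in Tsirelson's equation \cite{Tsi}.

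\begin{example}\label{ex}
\emph{There is an IPS with i.i.d.\ marks that satisfies the hypotheses just listed, and for which $(\kappa,X[1))$ is not a global $2$-MRF.}

\medskip
Join two distinct vertices of $\mathbb N_0\times\{1,2,3,4\}$ if both coordinates differ by at most one. Attach $m$ leaves to each of $(m,2)$ and $(m,3)$. The marks are uniform in $\F_2^{\mathbb N}$. Let $u_m,u'_m\in\F_2^{m+1}$ consist of the first $m+1$ bits of the marks at $(m,1)$ and $(m,4)$. All particles start at $0$, and $\J=\{1\}$. Only $(m,2)$ and $(m,3)$ can jump, at most once, in the respective periods $(2^{-2m-2},2^{-2m-1}]$ and $(2^{-2m-1},2^{-2m}]$.

Each of these vertices \emph{sends} a symbol from a finite alphabet as follows. Its period is divided into equal left-open intervals, one for each symbol. It jumps at a constant rate in the interval of the chosen symbol, and the rate is such that no jump occurs with probability $2^{-m-3}$. The \emph{delay}, measured from the start of this interval to the jump, is independent of the marks and of everything preceding the period. Let $h_m$ be a function of the delay of $(m,2)$ which, given that the jump occurs, is uniform among the vectors of $\F_2^{m+1}$ with last coordinate $1$. A path without exactly one jump in its period is read as a fixed default.

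Let $\varpi$ delete the last coordinate of a vector. Vertex $(m,3)$ sends a vector $s_m$ and, if $m\ge1$, the bit $h_m\cdot u'_m$. Put $e_m=s_m+u_m+u'_m$. Vertex $(m,2)$ uses what it reads from level $m+1$ to test whether $h_{m+1}\cdot e_{m+1}=0$. It sends the result together with a vector $y_m$. The vectors are
\[
\begin{array}{lll}
y_m=u_m+\varpi(u_{m+1}+s_{m+1}),&s_m=y_m+u'_m+\varpi u'_{m+1}&\text{if the test is passed},\\
y_m=u_m,&s_m=y_m+u'_m&\text{otherwise}.
\end{array}
\]
When the transmissions succeed, $e_m=\varpi e_{m+1}$ in the first case and $e_m=0$ in the second. The rates are local, predictable and c\`agl\`ad. They are bounded in terms of the degree, since only finitely many active vertices have any given degree.

We check well-posedness. In any solution, almost surely only finitely many transmissions fail. Suppose that none fails at levels $\ge m$ and that $e_m\ne0$. Then $\varpi e_k\neq0$ and $h_k\cdot e_k=0$ for all $k>m$. The recursion determines $e_k$ before the period of $(k,2)$, so each of these events has conditional probability at most $1/2$, and their intersection is null. Thus, for all large $m$, vertex $(m,2)$ sends ``passed'' and $u_m+\varpi u'_{m+1}$. Two solutions therefore agree at all large levels, and hence at all levels. For existence, start the recursion at level $m$ with this symbol. By the Borel--Cantelli lemma, the resulting adapted processes stabilize at each vertex as $m\to\infty$. Changing finitely many rates to $1$ affects only finitely many levels, so the same argument applies.

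Let $A=\mathbb N_0\times\{1\}$ and $\alpha=2$. Then $S$ contains rows $2$ and $3$, and $B$ contains row $4$. The event that all transmissions succeed is determined by $X_S$ and has probability at least $1/2$. On this event $X_S$ is a function of the delays and of
\[u_m+u'_m,\qquad u_m+\varpi u'_{m+1},\qquad h_{m+1}\cdot u'_{m+1},\qquad m\ge0.\]
Given the delays, define $c_m\in\F_2^{m+1}$ by $c_0=1$ and, for $m\ge1$, by $\varpi c_m=c_{m-1}$ and $h_m\cdot c_m=0$. Adding $c_m$ to both $u_m$ and $u'_m$ for all $m$ preserves $X_S$ and the law of the marks, and flips $u_0$. So on this event, given $(\kappa_S,X_S)$, the bit $u_0$ is uniform while $u_0+u'_0$ is known. This contradicts \eqref{mrf}.
\end{example}

\begin{remark}
Without the leaves, the graph above is a strip. Hence the uniform rate bound in Corollary \ref{cor} cannot be replaced by well-posedness together with a bound at each vertex.
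\end{remark}

\section{A Resampling Form of the Main Result}\label{strong}

\subsection{Statement and Proof of Theorem \ref{main}}\label{red}

Assume the hypotheses of Theorem \ref{main} and fix $T<\infty$. After rescaling time, the rates are at most $1$ on $[0,T]$. After conditioning on $\kappa_S$, we may take $\kappa_S$ to be deterministic. Then
\[a=(\kappa_A,N_A),\qquad b=(\kappa_B,N_B)\]
and $N_S$ are independent. Unless otherwise indicated, paths are restricted to $[0,T]$.

\begin{proposition}\label{resample}
For every finite $W\subseteq S$ there are random elements $b_n$, each obtained by applying a Markov kernel to $X_S$, such that $\law(a,b_n,X_W)\to\law(a,b,X_W)$ in total variation.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
For bounded measurable $f$ and $g$, Proposition \ref{resample} gives
\[\E[f(a)g(b,X_W)]=\lim_n\E\big[\E[f(a)|X_S]\,g(b_n,X_W)\big]\le\|\E[f(a)|X_S]\|_2\,\|g(b,X_W)\|_2.\]
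Take $g(b,X_W)=\E[f(a)|b,X_W]$ and let $W\uparrow S$. Then $\|\E[f(a)|b,X_S]\|_2\le\|\E[f(a)|X_S]\|_2$, so the two conditional expectations coincide. Hence $a\indp b\mid X_S$. By the graphical construction, $X_A$ is a function of $(a,X_S)$ and $X_B$ is a function of $(b,X_S)$. Since almost surely there is no jump at $T$, the theorem follows for $t=T$. For $t=\infty$, take test functions of $(\kappa_A,X_A[s])$ and $(\kappa_B,X_B[s])$ with $s$ fixed, let $T\to\infty$ and use martingale convergence.
\end{proof}

\subsection{Finite-Range Approximations}

Fix a finite nonempty $W\subseteq S$ and a large integer $n$. Put
\[\Lambda(\rho)=\{v\in S:d_G(v,W)\le\rho\},\qquad\Lambda=\Lambda(4n).\]
Let $\Lambda_1$ consist of the sites of $\Lambda$ adjacent to $A$, and let $\Lambda_2=\Lambda\setminus\Lambda_1$. We call these the two \emph{sides}. No site of $\Lambda_1$ is adjacent to $B$. We use the scales
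\[\ell=\lceil\log n\rceil,\quad L=\ell^4,\quad c=\ell^{-4},\quad M=\ell^6,\quad w=\ell^{11},\quad\delta=T/\lceil\sqrt n\,\rceil.\]
The symbol $\eps$ denotes a nonnegative quantity that is $O(n^{-p})$ for every $p$, with constants depending only on $p,C_0,d,T,|\J|,|W|$. It may change from line to line, and it absorbs polynomial factors. We identify paths on $\Lambda$ with configurations of points $e=(t,v,j)\in[0,T]\times\Lambda\times\J$. The distance between points is the distance between their sites.

\begin{lemma}\label{approx}
There is a random configuration $X^n$ that agrees with $X$ on $\Lambda(3n)$ with probability tending to one, and whose intensity $\lambda(e;x)$ given $(a,b)$ has the following properties:
\begin{enumerate}[(a)]
\item $n^{-d-1}\le\lambda(e;x)\le1$;
\item $\lambda(e;x)$ depends on $x$ only through the earlier points within distance $\ell$ of $e$;
\item $\lambda$ does not depend on $b$ at sites of $\Lambda_1$, and does not depend on $a$ at sites of $\Lambda_2$.
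\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{appA}.

\subsection{An Entropy Inequality and Proof of Proposition \ref{resample}}

Divide $(0,T]$ into consecutive \emph{slabs} $I_1,I_2,\dots$ of length $\delta$, and define the windows
\[\Sigma(\rho)=\bigcup_kI_k\times\Lambda(\rho-2kw)\times\J.\]
A \emph{guess} is a random element $b'$ of the state space of $b$, obtained by applying a Markov kernel to $X^n_{\Lambda(3n)}$. Its error on $\Sigma(\rho)$ is
\[H_\rho(b')=H\big(\law(a,b',X^n_{\Sigma(\rho)})\,\big|\,\law(a,b,X^n_{\Sigma(\rho)})\big).\]

\begin{proposition}\label{hole}
For every $\rho\in[2n,3n]$ and every guess $b'$, there is a guess $b''$ such that
\[H_{\rho-w}(b')+H_{\rho-w}(b'')\le H_\rho(b')+\eps.\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{resample}]
Given $(a,b)$, the restriction of $X^n$ to a window has intensity in $[n^{-d-1},1]$ in its own filtration. Its density $p$ therefore satisfies
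\begin{equation}\label{crude}
n^{-(d+1)|x|}e^{-T|\J||\Lambda|}\le p(x)\le1.
\end{equation}
Consequently, an independent copy of $b$ is a guess with $H_{3n}=O(n^{d+1})$. Apply Proposition \ref{hole} $\ell^2$ times, each time keeping the better of the two guesses. This gives a guess with $H_{2n}\le2^{-\ell^2}O(n^{d+1})+\eps$. The window $\Sigma(2n)$ contains $(0,T]\times W\times\J$. Let $b_n$ be the result of applying the same kernel to $X_{\Lambda(3n)}$. Pinsker's inequality and Lemma \ref{approx} complete the proof.
\end{proof}

\section{Proof of the Entropy Inequality}\label{ent}

We first define dynamics in which some jumps go unheard by the opposite side. We then show that either party can enlarge the unheard region by rejection sampling, and that both obtain the same law. This yields a monotone entropy functional, from which Proposition \ref{hole} follows.

\subsection{Muted Dynamics}

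Fix $(a,b)$, a slab $I$, a configuration $\pi$ on the earlier slabs (the \emph{past}), and a set $K\subseteq\Lambda$. A point of a configuration $x$ in $I$ is \emph{$K$-muted} if its site is in $K$, or if there is an earlier $K$-muted point of $x$ within distance $\ell$. The set of muted points increases with $x$ and with $K$. Each side \emph{hears} $\pi$, all its own points, and the unmuted points of the other side. Let $\lambda^K(e;x)$ be $\lambda(e;\cdot)$ evaluated at the points heard by the side of $e$.

\emph{Clusters} are the connected components of a configuration when points within distance $2\ell$ are linked. Whether a point is muted is decided within its cluster. At most one cluster of $x$ comes within distance $\ell$ of $e$, and $\lambda^K(e;x)$ depends on $x$ only through this cluster.

For $D\subseteq\Lambda$, let $p^K_D$ be the density of the restriction to $D$ of the process in $I$ with intensity $\lambda^K$. It satisfies \eqref{crude}. A configuration in $I$ is \emph{sparse} if every ball of radius $w^2$ centered in $\Lambda$ contains at most $\ell$ of its points.

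\begin{lemma}\label{mix}
Let $x$ be a sparse configuration on $D$.
\begin{enumerate}[(a)]
\item Given that the process equals $x$ on $D$, with probability at least $1-\eps$ it has at most $2\ell^2$ points in every set of diameter at most $w$.
\item Altering $K$ and $\pi$ at distance greater than $L$ from $D$ changes $\log p^K_D(x)$ by at most $\eps$.
\item Suppose $K$ contains every site that is within distance $L$ of both $D$ and $\Lambda\setminus D$. Then $|\log p^K_D(x)-f_1(a,x)-f_2(b,x)|\le\eps$ for some functions $f_1,f_2$ determined by $D,K,\pi$.
\end{enumerate}
\end{lemma}

The proof, a Peierls argument, is in Appendix \ref{appB}.

\subsection{Local Moves}

For $Y\subseteq\Lambda$, let $Y^+$ be the set of sites of $\Lambda$ within distance $L$ of $Y$. Assume that $Y^+\subseteq D$ and that $Y^+$ has diameter at most $w$. Put $K'=K\cup Y$. For a configuration $x'$ on $D$, let $Z(x')$ be the union of its clusters that have a point in $Y$. Call $x'$ \emph{admissible} if $|Z(x')|\le2\ell^2$. In that case $Z(x')$ lies within distance $4\ell^3$ of $Y$. For $i=1,2$, let $Z_i(x')$ consist of the $K'$-muted points of $Z(x')$ on $\Lambda_i$, and set
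\[g_i(x')=\frac{p_D^{K'}(x')}{p_D^K(x'\setminus Z_i(x'))},\qquad\Gamma=4n^{2(d+1)\ell^2}.\]

\begin{lemma}\label{ratio}
Let $x'$ be admissible. Then $g_1(x')$ does not depend on $b$, and $g_2(x')$ does not depend on $a$. Both lie in $[2/\Gamma,2]$, and both equal $1$ if $x'$ has no point in $Y$.
\end{lemma}

\begin{proof}
By symmetry take $i=2$. Write $Z=Z(x')$, $Z_2=Z_2(x')$ and $x=x'\setminus Z_2$. Let $\eta$ be any configuration on $\Lambda\setminus D$. Its distance from $Z$ exceeds $L-4\ell^3>2\ell$. We compare $x'\cup\eta$ muted by $K'$ with $x\cup\eta$ muted by $K$. Outside $Z$ the same points are muted in both, because the other clusters do not meet $Y$. By monotonicity, the points of $Z\setminus Z_2$ on $\Lambda_2$ are unmuted in both. Thus side $1$ hears the same points in both cases and has the same intensities.

If $e\in Z\setminus Z_2$ lies on $\Lambda_2$, then it is not $K'$-muted, and hence neither is any earlier point within distance $\ell$. All those points are present and heard in both cases, so the two intensities at $e$ agree. They also agree at sites farther than $\ell$ from $Z$. It follows that
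\[\frac{p_\Lambda^{K'}(x'\cup\eta)}{p_\Lambda^K(x\cup\eta)}=\prod_{e\in Z_2}\lambda^{K'}(e;Z)\,\exp\Big(-\int_{I\times\Lambda_2\times\J}\big(\lambda^{K'}(e;Z)-\lambda^K(e;Z\setminus Z_2)\big)de\Big).\]
The right side involves neither $\eta$ nor $a$, so integration over $\eta$ shows that it equals $g_2(x')$. The product lies in $[4/\Gamma,1]$, and the integral is $O(\delta\ell^{d+2})=o(1)$.
\end{proof}

Define a Markov kernel $\Pi_i$, called a \emph{move}, as follows. From a configuration $x$ on $D$, the move \emph{succeeds} with output $x\cup\zeta$ according to the measure
\begin{equation}\label{move}
c\,g_i(x\cup\zeta)\,\mathbf 1\{x\cup\zeta\text{ is admissible},\ Z_i(x\cup\zeta)=\zeta\}\,\nu(d\zeta).
\end{equation}
Since $\zeta$ lies in $Y^+$, this has mass at most $2c\exp(\delta|\J||Y^+|)\le3c$. With the remaining probability the move \emph{fails} and outputs the restriction of $x$ to $D\setminus Y^+$. Success or failure is recorded in the output. If $x$ has no point in $Y$, the term $\zeta=\emptyset$ shows that the move succeeds with probability at least $c$.

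The move $\Pi_1$ does not use $b$, and $\Pi_2$ does not use $a$. If the input has density $p_D^K$, then by \eqref{mecke} the successful outputs of either move have density
\begin{equation}\label{succ}
c\,p_D^{K'}(x')\,\mathbf 1\{x'\text{ is admissible}\}.
\end{equation}
Neither move changes anything outside $Y^+$, so the failed outputs also have the same density. Hence
\begin{equation}\label{same}
p_D^K\Pi_1=p_D^K\Pi_2.
\end{equation}

\subsection{A Monotone Functional}

For a law $Q$ having $a$ and $b$ among its coordinates, let $\bar Q$ be the marginal that omits $b$. Set
\[\mathcal F(Q|R)=H(Q|R)+H(\bar Q|\bar R).\]

\begin{lemma}\label{mono}
Let $Q,R$ be laws of $(a,b,y,z)$. Here $y$ determines $I,\pi,D,K,Y$ and the configuration on $D\setminus Y^+$, and $z$ is the configuration on $Y^+$. Suppose that under $R$ the conditional density of $z$ given $(a,b,y)$ is proportional to $p_D^K$. Then, for large $n$,
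\[\mathcal F(Q\Pi_2|R\Pi_2)\le\mathcal F(Q|R),\]
where the move leaves $(a,b,y)$ unchanged.
\end{lemma}

\begin{proof}
Assume that the right side is finite. Let $q_b,p_b$ be the laws of $z$ given $(a,b,y)$ under $Q,R$. Let $q,p$ be its laws given $(a,y)$, and let $q',p'$ be the corresponding laws of the output of $\Pi_2$. Put $\Delta=\int H(q_b|p_b)\,Q(db|a,y)$.

Given $(a,b,y)$, each move is a mixture in which the constant kernel ``fail'' has weight $1-3c$. By convexity,
\begin{equation}\label{contr}
H(\mu\Pi_i|\mu'\Pi_i)\le3c\,H(\mu|\mu')
\end{equation}
for all laws $\mu,\mu'$ of $z$. The chain rule gives
\begin{equation}\label{loss}
H(Q\Pi_2|R\Pi_2)\le H(Q|R)-(1-3c)\,\E_Q\Delta.
\end{equation}

By \eqref{same}, $p_b\Pi_1=p_b\Pi_2$. Since $\Pi_1$ does not use $b$, this implies $p'=p\Pi_1$, and so $h^2(q\Pi_1,p')\le3cH(q|p)$. The triangle inequality through $p_b\Pi_1$ and \eqref{contr} also give $h^2(q_b\Pi_2,q_b\Pi_1)\le12cH(q_b|p_b)$. Averaging over $b$ yields $h^2(q',q\Pi_1)\le12c\Delta$. Therefore
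\begin{equation}\label{hell}
h^2(q',p')\le6c\,H(q|p)+24c\,\Delta.
\end{equation}

To return to entropy, let $t=dq'/dp'$ and $u=dq/dp$. On failure, $t\le(1-3c)^{-1}\le2$. A successful output determines its input $z$, and \eqref{move} and Lemma \ref{ratio} give $t\le\Gamma u(z)$. So $t>\Gamma^2$ forces success, $u>\Gamma$ and $t\le u^2$. Every input succeeds with probability at most $3c$, so \eqref{phi} gives
\[\int_{t>\Gamma^2}\varphi(t)\,dp'\le\int_{t>\Gamma^2}\log t\,dq'\le6c\int_{u>\Gamma}\log u\,dq\le12c\,H(q|p).\]
On $\{t\le\Gamma^2\}$ use \eqref{phi}, \eqref{hell} and $\log\Gamma=O(\ell^3)$. Altogether,
\[H(q'|p')\le C\ell^3c\,\big(H(q|p)+\Delta\big)\le\tfrac12\big(H(q|p)+\Delta\big),\]
because $c=\ell^{-4}$. By the chain rule, the move increases $H(\bar Q|\bar R)$ by at most $\frac12\E_Q\Delta$. This is no more than the decrease in \eqref{loss}.
\end{proof}

\subsection{Proof of Proposition \ref{hole}}

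Assume $H_\rho(b')<\infty$. Call $\Sigma(\rho-w)$ the \emph{core}. In slab $k$ we always take the past to be $\pi_k$, the set of points of the core in the earlier slabs.

\step{Step 1: Mute the boundary of the window.}
Start from $X^n_{\Sigma(\rho)}$, with $D_k=\Lambda(\rho-2kw)$ and $K_k=\emptyset$ in slab $k$. Let $O_k=\Lambda\setminus\Lambda(\rho-2kw)$. Treat the pairs $(k,o)$ with $o\in O_k$ in a fixed order. For $i=1,\dots,M$ in turn, put
\[Y=\{v\in\Lambda:|d_G(v,o)-10iL|\le2L,\ \{v\}^+\subseteq D_k\},\]
and apply $\Pi_2$ to the current configuration in slab $k$, with $b'$ in the role of $b$. On failure, replace $D_k$ by $D_k\setminus Y^+$. On success, replace $K_k$ by $K_k\cup Y$, set $i_k(o)=i$ and skip the remaining values of $i$. If all $M$ moves fail, set $i_k(o)=M+1$ and call the run \emph{incomplete}. At the end, discard the points outside
\[D_k^*=\{v\in\Lambda:d_G(v,o)>10i_k(o)L\text{ for all }o\in O_k\},\]
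which is contained in the current $D_k$. The \emph{state} at each stage consists of the record of successes and failures together with the current points. All changes in slab $k$ take place within distance $10(M+1)L\le w/4$ of $O_k$. Thus the moves are well defined, the core is never altered, and $K_k$ stays farther than $L$ from the core in slab $k$.

In a complete run, the final pair $(D_k^*,K_k)$ satisfies the hypothesis of Lemma \ref{mix}(c). Indeed, let $v$ be within distance $L$ of both $D_k^*$ and its complement. Then $d_G(v,o)>10i_k(o)L-L$ for all $o\in O_k$, and $d_G(v,o)\le10i_k(o)L+L$ for some $o$. The failed moves around any $o$ remove only sites within distance $10i_k(o)L-7L$ of it. So the first inequality shows that $\{v\}^+\subseteq D_k$ throughout. The two inequalities together then place $v$ in the set $Y$ of a successful move.

\step{Step 2: Show that bad runs are negligible.}
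Call a run \emph{good} if it is complete and, in each slab, the set of all points that were ever present is sparse. We claim that a run is good with probability at least $1-\eps$.

Fix a slab and a ball of radius $w^2$, and let $U$ count the points ever present there. The number of original points is dominated by a Poisson variable of mean $\delta\ell^{O(1)}$. At most $\ell^{O(1)}$ moves can add points to the ball. By \eqref{move}, each adds $m\ge1$ points with conditional probability at most $(\delta|\J|C_0w^d)^m/m!$. Hence $\E n^{U/4}\le\exp(n^{1/4}\delta\ell^{O(1)})\le2$, and $U>\ell$ has probability at most $2n^{-\ell/4}$.

If the configuration is sparse when $(k,o)$ is reached, then at most $\ell$ of the $M$ disjoint annuli around $o$ contain a point. Failures add no points, so all $M$ moves fail with probability at most $(1-c)^{M-\ell}\le e^{-\ell^2/2}$. A union bound proves the claim.

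The total number of points has a polynomially bounded second moment. By \eqref{crude} and the Cauchy--Schwarz inequality, bad runs therefore contribute at most $\eps$ to each expected log-likelihood ratio below.

\step{Step 3: Compare with reference laws.}
Index the stages by the triples $(k,o,i)$ in their order, counting skipped moves as trivial stages. There are polynomially many. Let $Q_j$ be the law of $(a,b',\text{state})$ after stage $j$. Define $R_j$ as follows. The pair $(a,b)$ has its original law. The moves succeed independently with probability $c$, independently of $(a,b)$. Given these variables, the configurations $x^k$ in the slabs have joint density
\begin{equation}\label{ref}
\prod_kp_{D_k}^{K_k}(x^k),
\end{equation}
where the $k$th factor uses the past $\pi_k$. Let $Q_*,R_*$ be the laws after the final discarding. Then $R_*$ is again of the form \eqref{ref}, with $D_k^*$ in place of $D_k$.

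Points of slab $k$ outside the core enter only the $k$th factor of \eqref{ref}. So Lemma \ref{mono} gives $\mathcal F(Q_{j+1}|R_j\Pi_2)\le\mathcal F(Q_j|R_j)$. We now bound the density of $R_j\Pi_2$ with respect to $R_{j+1}$. On success it is at most $1$, by \eqref{succ}. On failure it is at most $(1-c)^{-1}$.

Suppose that the move fails and that its output $x$ on $D^-=D\setminus Y^+$ is sparse. A configuration with at most $2\ell^2$ points in $Y^+$ is admissible, since its clusters meeting $Y$ cannot leave $Y^+$. By \eqref{succ} and Lemma \ref{mix}(a),(b), the density of the failed output is at most
\[p_{D^-}^K(x)-c(1-\eps)\,p_{D^-}^{K'}(x)\le(1-c+\eps)\,p_{D^-}^K(x).\]
So the density ratio is at most $1+\eps$ in this case. These bounds are uniform in $b$, and hence hold for the marginals as well. By Step 2, $\mathcal F(Q_{j+1}|R_{j+1})\le\mathcal F(Q_j|R_j)+\eps$. Summing over $j$ and applying data processing, we obtain
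\begin{equation}\label{total}
\mathcal F(Q_*|R_*)\le\mathcal F(Q_0|R_0)+\eps.
\end{equation}

Next, the true past of $X^n$ agrees with $\pi_k$ within distance $L$ of $\Lambda(\rho-2kw)$. Apply Lemma \ref{mix}(b) slab by slab. Given $(a,b)$, and at data that are sparse in every slab, the log-density of $X^n_{\Sigma(\rho)}$ is within $\eps$ of the one under $R_0$. In the same way, the log-density of $X^n_{\Sigma(\rho-w)}$ is within $\eps$ of that of the core under $R_*$. Since $\bar Q_0$ is the true law of $(a,X^n_{\Sigma(\rho)})$, it follows that
\[H(\bar Q_0|\bar R_0)\le\eps,\qquad H(Q_0|R_0)\le H_\rho(b')+\eps,\qquad H(Q_*|R_*)\ge H_{\rho-w}(b')-\eps.\]
Substitution in \eqref{total} gives
\begin{equation}\label{almost}
H_{\rho-w}(b')+H(\bar Q_*|\bar R_*)\le H_\rho(b')+\eps.
\end{equation}

\step{Step 4: Draw the new guess.}
Let $s$ be the final state, and draw $b''$ from $R_*(db|s)$. The construction has used only $b'$, $X^n_{\Sigma(\rho)}$ and auxiliary randomness, so $b''$ is a guess. By the chain rule,
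\[H(\law(a,b'',s)|R_*)=H(\bar Q_*|\bar R_*)+\E\,H\big(R_*(db|s)\,\big|\,R_*(db|a,s)\big).\]
In a good run, Step 1 and Lemma \ref{mix}(c) show that \eqref{ref} is a function of $a$ times a function of $b$, up to a factor $e^{\pm\eps}$. As $a$ and $b$ are independent under $R_*$, Bayes' formula and Step 2 bound the last term by $\eps$. Restricting $s$ to the core and using the density comparison of Step 3, we get $H_{\rho-w}(b'')\le H(\bar Q_*|\bar R_*)+\eps$. Together with \eqref{almost}, this proves the proposition.\qed

\appendix

\section{The Graphical Construction and Finite-Range Approximation}\label{appA}

Let the rates be at most $1$ on $[0,T]$. A \emph{ring} at $v$ is a point $(t,u,j)$ of $N_v$ with $t\le T$ and $u\le1$. Since degrees are bounded, the expected number of sequences of $m$ rings at decreasing times, starting at a given vertex and with consecutive vertices equal or adjacent, is at most $C^m/m!$. So almost surely only finitely many rings can influence a given vertex. Resolving them in chronological order gives the unique solution of \eqref{sde}, as in Harris's construction \cite{Har}. Resolving only the rings in $A$, with $X_S$ as input, expresses $X_A$ as a function of $(a,X_S)$. The same holds for $B$.

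\begin{proof}[Proof of Lemma \ref{approx}]
Let $v\in\Lambda_1$ and let $x$ be a configuration on $\Lambda$. Solve \eqref{sde} at the vertices of $A$ within distance $\ell-1$ of $v$, with the sites of $\Lambda$ following $x$ and all other vertices frozen. Let $\lambda((t,v,j);x)$ be the maximum of $n^{-d-1}$ and the rate $r^v_j$ at time $t$ along these paths. For $v\in\Lambda_2$, do the same with $B$. Let $X^n$ solve the finite system with rates $\lambda$, driven by $N_\Lambda$. Properties (a)--(c) hold by construction.

Put $m=\lfloor n/\ell\rfloor$ and consider three events:
\begin{enumerate}[(i)]
\item some ring in $\Lambda$ has $u\le n^{-d-1}$;
\item there are $\ell-1$ rings at decreasing times along a path that starts at a neighbor of a site of $\Lambda$;
\item there are $m$ rings in $\Lambda$ at decreasing times, with consecutive ones within distance $\ell$.
\end{enumerate}
Their probabilities are at most $C/n$, $|\Lambda|C^\ell/(\ell-1)!$ and $|\Lambda|(C\ell^d)^m/m!$, all of which tend to zero. Suppose that none occurs.

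The first disagreement at a vertex between two solutions occurs at a ring, and requires an earlier disagreement among its inputs. Since (ii) does not occur, for $v\in\Lambda(4n-\ell)$ the auxiliary solution with input $X_\Lambda$ agrees with $X$ at the neighbors of $v$. Since (i) does not occur, $X_v$ then satisfies the same equation as $X^n_v$. A disagreement between $X$ and $X^n$ in $\Lambda(3n)$ could now be traced back through $m$ rings as in (iii), which is excluded.
\end{proof}

\section{Proof of the Locality Lemma}\label{appB}

\begin{proof}[Proof of Lemma \ref{mix}]
Let $\omega$ be a unit Poisson process on $I\times(\Lambda\setminus D)\times\J$, with independent uniform marks in $[0,1]$. Construct $\eta\subseteq\omega$ in chronological order, keeping $e$ when its mark is at most $\lambda^K(e;x\cup\eta)$. The density formula of Section \ref{nota} gives $p_D^K(x)=\E\Phi(\omega)$, where
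\[\Phi(\omega)=\prod_{e\in x}\lambda^K(e;x\cup\eta)\exp\Big(-\int_{I\times D\times\J}\lambda^K(e;x\cup\eta)\,de\Big).\]
The conditional law in (a) is the law of $x\cup\eta$ under the tilt $\Phi/\E\Phi$.

Define \emph{groups} to be the components of $\omega$ when points within distance $w$ are linked. Let $\gamma$ be a group with $m\ge\ell^2$ points, and let $Z$ be the union of the clusters of $x\cup\omega$ that meet $\gamma$. By sparseness, a sequence of distinct points of $x$ with steps at most $2\ell$ has at most $\ell$ terms. Hence $Z\cap\omega=\gamma$, and $Z$ lies within distance $2\ell^2$ of $\gamma$. By walking around a spanning tree of $\gamma$, we can cover its $w$-neighborhood with at most $1+5m/w$ balls of radius $w^2$. Thus
\[|x\cap Z|\le\ell(1+5m/w)\le2m/\ell.\]
Deleting $\gamma$ changes intensities only within distance $\ell$ of $Z$. This affects only the factors of $\Phi$ indexed by $x\cap Z$, and changes the integral by at most $\delta|\J|C_0w^dm\le m$. Therefore
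\[\Phi(\omega)\le n^{2(d+1)m/\ell}e^m\,\Phi(\omega\setminus\gamma)\le e^{(2d+3)m}\,\Phi(\omega\setminus\gamma).\]
By Cayley's formula and \eqref{growth}, the $\nu$-measure of the $m$-point configurations that form a single group is at most $|\Lambda|(e\delta|\J|C_0w^d)^m\le|\Lambda|n^{-m/3}$. Let $\mathcal G$ be the event that every group has fewer than $\ell^2$ points. By \eqref{mecke},
\begin{equation}\label{peierls}
\E[\Phi;\mathcal G^c]\le\sum_{m\ge\ell^2}|\Lambda|e^{(2d+3)m}n^{-m/3}\,\E\Phi\le\eps\,\E\Phi.
\end{equation}

On $\mathcal G$, a set of diameter at most $w$ contains at most $\ell^2+\ell\le2\ell^2$ points of $x\cup\omega$. This proves (a). It also shows that on $\mathcal G$ every cluster of $x\cup\omega$ has diameter at most $4\ell^3$. On this event, $\Phi$ therefore involves $K$ and $\pi$ only within distance $4\ell^3+2\ell\le L$ of $D$. The event $\mathcal G$ depends only on $\omega$, so applying \eqref{peierls} before and after the alteration proves (b).

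For (c), part (b) allows us to replace $K$ by $K\cup(\Lambda\setminus D)$. Then every point of $\eta$ is muted, as is every point of $x$ within distance $\ell$ of $\Lambda\setminus D$. So the set of muted points of $x$ does not depend on $\eta$, and neither side hears the points of $\eta$ on the other side. Consequently $\Phi$ is a function of $(a,x,\omega_{\Lambda_1})$ times a function of $(b,x,\omega_{\Lambda_2})$. The two parts of $\omega$ are independent, so $\E\Phi$ factorizes.
\end{proof}

\end{document}
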